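# F(4) AdS Supergravity from Conformal Supergravity on the Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transformation laws of five dimensional conformal supergravity are known to arise at the boundary of the F(4) AdS supergravity in six dimensions. We prove that the correspondence can be inverted. Every real analytic bosonic configuration of the Weyl multiplet is the boundary value of an exact solution near the boundary, and the two have the same Killing spinors. Every smooth configuration close to the round sphere is the boundary value of a smooth solution on the whole ball, which is locally unique up to gauge transformations. For this solution too, every boundary Killing spinor extends to the bulk, and bulk and boundary fermions agree modulo local supersymmetry. We obtain infinite dimensional families of smooth supersymmetric solutions, including duals of squashed five-spheres with three independent weights.

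## 1. Introduction

In the AdS/CFT correspondence, the boundary values of the supergravity fields form a multiplet of conformal supergravity (CSG). Nishimura [1] used this fact to obtain the transformation laws of $D=5$ CSG from the F(4) supergravity of Romans [2], by solving the field equations to the first orders near the boundary. The multiplet, now called the standard Weyl multiplet, was then constructed in full by five dimensional methods [3, 4].

The holographic derivation was carried further in [5, 6, 7]. It was shown there that a supersymmetric bulk solution induces a solution of the CSG Killing spinor equations, and these equations were solved in terms of transversely holomorphic foliations. More recently, the action of a supersymmetric solution has been expressed by a fixed point formula [8, 9], on the assumption that the solution exists.

These results go from the bulk to the boundary. They leave open whether a given CSG background comes from a bulk solution, and whether its supersymmetry survives in the bulk. The supersymmetric solutions on the six-ball known to us either have SU(3)×U(1) symmetry [5, 7] or are hyperbolic black holes [10]. In four dimensions self-duality supplies general families [11], but that tool is not available here.

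In this paper we go from the boundary to the bulk. The bosonic fields are treated exactly, with the full SU(2) gauge field and no symmetry assumption. The fermions are treated to first order. We prove three results.

1. Every real analytic CSG background, on any closed spin five-manifold, is the boundary value of an exact solution on a collar. The solution has exactly the supersymmetries of the background (Theorem 1).
2. Every smooth background close to the round sphere is the boundary value of a locally unique smooth solution on the ball (Theorem 2).
3. On any filling whose matter fields obey a universal pointwise bound, bulk and boundary fermions correspond one to one modulo local supersymmetry, and so do the Killing spinors (Theorem 3).

Our strategy is to solve the second order bosonic equations first, without reference to supersymmetry. We then extend a boundary Killing spinor approximately into the bulk. The resulting variation of the fermions solves the fermionic field equations with zero boundary value, and a uniqueness argument shows that it is pure gauge.

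Several of the tools are borrowed. The parity argument of Section 4 is that of Fefferman and Graham for Einstein metrics [12]. Section 5 follows the method of Graham and Lee [13, 14], which was extended to gauge and scalar fields in [15]. The propagation of a spinor equation by a uniqueness theorem has a precedent in the Cauchy problem for parallel spinors [16]. The Dirac gauge condition of Section 6 goes back to Witten, and it has been used in rigidity theorems for asymptotically hyperbolic manifolds [17].

We work in Euclidean signature with unit AdS radius. Orthonormal indices are $M,N=0,\dots,5$ and $\mu,\nu=1,\dots,5$, and the orientation is $E^0\wedge\dots\wedge E^5$. The gamma matrices are Hermitian, and we define
$$
\{\gamma_M,\gamma_N\}=2\delta_{MN},\qquad \omega=\gamma_0\gamma_1\cdots\gamma_5,\qquad \omega^2=-1 .
$$
For a $p$-form we put $\gamma(\alpha)=\frac1{p!}\alpha_{M_1\dots M_p}\gamma^{M_1\dots M_p}$ and $\alpha\wedge*\alpha=|\alpha|^2\,\mathrm{vol}$. In six dimensions $d^\dagger=-*d*$ and $\Delta=dd^\dagger+d^\dagger d$.

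## 2. $D=6$, F(4) AdS Supergravity

The bosonic fields $\Phi=(g,X,A,B)$ are a metric, a positive scalar, an SU(2) connection with curvature $F^I=dA^I-\frac12\epsilon^{IJK}A^J\wedge A^K$, and a two-form with $H=dB$. We use the Euclidean theory of [5, 7]. The metric and two-form of [7] are $\frac92 g$ and $\frac{9i}2B$, and $\gamma_M=i\Gamma_M\Gamma_7$ in terms of the matrices used there. With this normalization all our bosonic fields are real.

With $U=X^{-6}-12X^{-2}-9X^2$, the Lagrangian is
$$
L=\Big[R-4|d\log X|^2-U-\tfrac19X^{-2}|F|^2+X^{-2}|B|^2+\tfrac12X^4|H|^2\Big]\mathrm{vol}-\tfrac13B\wedge B\wedge B+\tfrac19B\wedge F^I\wedge F^I. \tag{2.1}
$$
The field equations are $R_{MN}=\mathcal T_{MN}$ and $E_X=E_A=E_B=0$, where
$$
\begin{aligned}
\mathcal T_{MN}={}&4X^{-2}\partial_MX\partial_NX+\tfrac14Ug_{MN}-\tfrac14X^4\big(H_{MPQ}H_N{}^{PQ}-|H|^2g_{MN}\big)\\
&-X^{-2}\big(B_{MP}B_N{}^P-\tfrac14|B|^2g_{MN}\big)+\tfrac19X^{-2}\big(F^I_{MP}F^I_N{}^P-\tfrac14|F|^2g_{MN}\big),\\
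E_X={}&\Delta\log X+\tfrac18XU'+\tfrac14X^{-2}|B|^2-\tfrac14X^4|H|^2-\tfrac1{36}X^{-2}|F|^2,\\
E_A={}&D^\dagger(X^{-2}F)+*(F\wedge H),\\
E_B={}&d^\dagger(X^4H)+2X^{-2}B-*(B\wedge B)+\tfrac19*(F^I\wedge F^I).
\end{aligned}\tag{2.2}
$$
The Bianchi identities give
$$
D^\dagger E_A=0,\qquad d^\dagger E_B=2d^\dagger(X^{-2}B)+2*(B\wedge H). \tag{2.3}
$$

The gravitino $\Psi_M$, the dilatino $\lambda$ and the supersymmetry parameter $\epsilon$ are complex SU(2) doublets. We write $D_M=\nabla_M+\frac i2A_M^I\sigma_I$, $\mathsf D=\gamma^MD_M$ and $\gamma(F)=\gamma(F^I)\sigma_I$. The supertransformation of the fermions is $\delta(\Psi_M,\lambda)=\mathcal Q\epsilon=(\mathcal D_M\epsilon,\mathcal A\epsilon)$, with
$$
\begin{aligned}
\mathcal D_M={}&D_M-\tfrac18(3X+X^{-3})\gamma_M-\tfrac18X^{-1}\big(2\gamma(B)\gamma_M-\gamma_M\gamma(B)\big)\omega\\
&-\tfrac18X^2\gamma(H)\gamma_M\omega+\tfrac i{24}X^{-1}\big(2\gamma(F)\gamma_M-\gamma_M\gamma(F)\big),\\
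\mathcal A={}&X^{-1}\gamma(dX)+\tfrac34(X-X^{-3})+\tfrac14\big(X^2\gamma(H)+X^{-1}\gamma(B)\big)\omega-\tfrac i{12}X^{-1}\gamma(F).
\end{aligned}\tag{2.4}
$$
These are equations (2.3) and (2.4) of [7] in our normalization, with the second multiplied by $\Gamma_7$. A Killing spinor is a solution of $\mathcal Q\epsilon=0$.

We need only the general structure of the fermionic field equations. From now on $V$ denotes any matrix, containing no derivative operator, which is linear in $X-1$, $dX$, $B$, $H$, $F$ with coefficients smooth in $X$. Different occurrences of $V$ may be different matrices. The part of the action of [2] quadratic in the fermions gives the equations $\mathcal K(\Psi,\lambda)=(\mathcal R^M,\mathcal S)=0$, where
$$
\begin{aligned}
\mathcal R^M&=\gamma^{MNP}D_N\Psi_P+2\gamma^{MN}\Psi_N+(V\Psi+V\lambda)^M,\\
\mathcal S&=\mathsf D\lambda-\lambda-\gamma^M\mathcal A\Psi_M+V\lambda .
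\end{aligned}\tag{2.5}
$$
Local supersymmetry of that action, at first order in the fermions, gives two identities on every solution of (2.2):
$$
\mathcal K\mathcal Q=0,\qquad D_M\mathcal R^M-\tfrac12\gamma_M\mathcal R^M+V\mathcal R+V\mathcal S=0 . \tag{2.6}
$$
The second is the transpose of the first. Both are algebraic identities in the fields and their derivatives, so they hold after the continuation to Euclidean signature (see also the integrability conditions in Appendix A of [5]).

The explicit coefficients in (2.5) can be checked from (2.6). The gravitino mass and the $\Psi$ term of $\mathcal S$ are forced by the cancellation of the derivatives of $\epsilon$. For the dilatino mass, take $X=1+x$ with $(\Delta-6)x=0$ and a Killing spinor of the vacuum. To first order in $x$, the spinor $\lambda=\mathcal A\epsilon=(\gamma(dx)+3x)\epsilon$ then obeys $\mathsf D\lambda=\lambda$.

## 3. Boundary Behavior of the Fields and Local Supersymmetry

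Let $Y$ be a closed spin five-manifold with an SU(2) bundle. A *background* is a bosonic configuration $\mathfrak w=(h,a,b,\varphi)$ of the Weyl multiplet. It consists of a metric, a connection with curvature $f$, a two-form and a scalar, all smooth and otherwise arbitrary.

On a collar $(0,r_0)\times Y$ we define $\hat\Phi$ by
$$
\hat g=\frac{dr^2+h+r^2k}{r^2},\qquad \hat X=1+r^2\varphi,\qquad \hat A=a,\qquad \hat B=\frac br+dr\wedge\beta, \tag{3.1}
$$
where
$$
k_{\mu\nu}=-\tfrac13\big(R_{\mu\nu}-\tfrac18Rh_{\mu\nu}\big)-\tfrac12b_{\mu\rho}b_\nu{}^\rho+\tfrac3{16}|b|^2h_{\mu\nu},\qquad \beta=\tfrac12*(b\wedge b-d*b). \tag{3.2}
$$
The curvature and the star in (3.2) are those of $h$. These are the first terms of the known expansion [1, 5]. Orders in $r$ will always refer to components in the orthonormal frame $E^0=dr/r$, $E^\mu=e^\mu/r$, where $e^\mu$ is a frame of $h+r^2k$.

Let us check that $\hat\Phi$ solves (2.2) up to $O(r^3)$. Its components are
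$$
B_{\mu\nu}=rb_{\mu\nu},\quad B_{0\mu}=r^2\beta_\mu,\quad H_{0\mu\nu}=-rb_{\mu\nu},\quad H_{\mu\nu\rho}=r^2(db)_{\mu\nu\rho},\quad F_{\mu\nu}=r^2f_{\mu\nu},
$$
up to $O(r^3)$.

- The tangential Einstein equation at order $r^2$ is $R_{\mu\nu}(h)+3k_{\mu\nu}+h_{\mu\nu}\operatorname{tr}k=-\frac32b_{\mu\rho}b_\nu{}^\rho+\frac12|b|^2h_{\mu\nu}$, which is solved by (3.2).
- In the $00$ equation $R_{00}+5=O(r^4)$, and the contributions $\mp\frac14r^2|b|^2$ of $H$ and $B$ cancel. Both sides of the $0\mu$ equation are $O(r^3)$.
- In $E_X$, both $(\Delta-6)(r^2\varphi)$ and $|B|^2-|H|^2$ are $O(r^4)$. Both terms of $E_A$ are $O(r^3)$.
- For $E_B$ we compare $d(X^4{*H})=2r^{-3}dr\wedge*b-r^{-2}d{*b}$ with $2{*B}-B\wedge B=2r^{-3}dr\wedge*b+r^{-2}(2{*\beta}-b\wedge b)$, both valid up to $O(r^3)$. They agree by (3.2).

Fix $0<\alpha<1$, and let $\mathcal C^n$ be the weighted Hölder space $C^{n,\alpha}_{11/4}$ of [14]. Its elements, and their first $n$ derivatives along unit vectors, are $O(r^{11/4})$ with the corresponding Hölder bound. Any exponent between $5/2$ and $3$ would do. We say that a smooth solution $\Phi$ *has boundary value* $\mathfrak w$ if $\Phi-\hat\Phi\in\mathcal C^2$ near $Y$. We identify the frames and spinors of $g$ and $\hat g$ by the positive square root of $\hat g^{-1}g$.

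For such a solution, substitution into (2.4) gives
$$
\begin{aligned}
\mathcal D_0&=r\partial_r-\tfrac12\gamma_0+\tfrac r8\gamma(b)(1-\gamma_0)\omega+O(r^2),\\
\mathcal D_\mu&=-\tfrac12\gamma_\mu(1+\gamma_0)+r\Big[D^h_\mu-\tfrac18\big(2\gamma(b)\gamma_\mu-\gamma_\mu\gamma(b)-\gamma_0\gamma(b)\gamma_\mu\big)\omega\Big]+O(r^2),\\
\mathcal A&=\tfrac r4\gamma(b)(1-\gamma_0)\omega+r^2\Big[(2\gamma_0+3)\varphi+\tfrac14\big(\gamma(db)+\gamma_0\gamma(\beta)\big)\omega-\tfrac i{12}\gamma(f)\Big]+O(r^{11/4}).
\end{aligned}\tag{3.3}
$$
Here $D^h$ is the covariant derivative of $(h,a)$. Each $O(r^2)$ remainder is $r^2$ times a smooth matrix on $Y$, plus $O(r^{11/4})$.

Let $S_\pm$ be the eigenspaces $\gamma_0=\pm1$. The matrices $\tau_\mu=\gamma_\mu\omega$ preserve $S_-$ and serve as the gamma matrices of $Y$. For sections $\zeta,\eta$ of $S_-$ over $Y$, put
$$
\hat\epsilon=r^{-1/2}\zeta+r^{1/2}\omega\eta .\tag{3.4}
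$$
Then (3.3) gives
$$
\mathcal D_0\hat\epsilon=O(r^{3/2}),\qquad \mathcal D_\mu\hat\epsilon=r^{1/2}\delta\psi_\mu+O(r^{3/2}),\qquad \mathcal A\hat\epsilon=r^{3/2}\delta\chi+O(r^{9/4}),\tag{3.5}
$$
where
$$
\begin{aligned}
\delta\psi_\mu&=D^h_\mu\zeta-\tfrac18\big(3\tau(b)\tau_\mu-\tau_\mu\tau(b)\big)\zeta-\tau_\mu\eta,\\
\delta\chi&=\Big[\varphi+\tfrac14\tau(db)-\tfrac14\tau(\beta)-\tfrac i{12}\tau(f)\Big]\zeta-\tfrac12\tau(b)\eta .
\end{aligned}\tag{3.6}
$$
These are the super and super Weyl transformations of the CSG fermions found in [1, 6], in our normalization. A *Killing spinor of the background* is a pair $(\zeta,\eta)$ with $\delta\psi=\delta\chi=0$.

Next we show that every bulk Killing spinor has the form (3.4) asymptotically. Write an arbitrary spinor as in (3.4), with $\zeta$ and $\eta$ now depending on $r$, and regard $\mathcal D$ as a connection acting on the pair $(\zeta,\eta)$. Passing to coordinate components multiplies its entries by $r^{-1}$. The entries which map $\zeta$ to $\eta$ acquire a second factor $r^{-1}$, while those which map $\eta$ to $\zeta$ acquire a factor $r$.

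By (3.3), the entries from $\zeta$ to $\eta$ start at order $r^2$ before these factors are included. The diagonal entries start at order $r$, because the powers of $r$ in (3.4) cancel the term $-\frac12\gamma_0$. Hence the connection is continuous up to $r=0$, with smooth boundary values.

A parallel section therefore extends to $r=0$ and is determined by its value there. This value is parallel along $Y$, and so it is smooth. The $\zeta$ component of the tangential equation at $r=0$ is $\delta\psi=0$. The radial equation gives $\partial_r\zeta=O(r)$ and $\partial_r\eta=O(1)$, so that $\epsilon=\hat\epsilon+O(r^{3/2})$. Finally $\mathcal A\epsilon=0$ gives $\delta\chi=0$. We have shown the following.

**Lemma 1.** *Every Killing spinor of a solution with boundary value $\mathfrak w$ has the form $\hat\epsilon+O(r^{3/2})$, where $(\zeta,\eta)$ is a Killing spinor of $\mathfrak w$. The restriction map $\epsilon\mapsto(\zeta,\eta)$ is injective.*

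We shall also need the leading terms of (2.5). Let $\Psi_0=0$, $\Psi_\mu=r^s\psi_\mu$ and $\lambda=r^s\chi$, with coefficients independent of $r$. Since $V=O(r)$, we find up to $O(r^{s+1})$
$$
\mathcal R^\mu=r^s\gamma^{\mu\nu}\big[2-(s-\tfrac52)\gamma_0\big]\psi_\nu,\qquad
\mathcal R^0=-2r^s\gamma^\nu(1+\gamma_0)\psi_\nu,\qquad
\mathcal S=r^s\big[(s-\tfrac52)\gamma_0-1\big]\chi .\tag{3.7}
$$
The map $\psi_\nu\mapsto\gamma^{\mu\nu}\psi_\nu$ is invertible. Thus the only possible leading exponents of the gravitino are $\frac12$ on $S_-$ and $\frac92$ on $S_+$. Those of the dilatino are $\frac32$ on $S_-$ and $\frac72$ on $S_+$.

## 4. The Gauge Fixing Conditions and Solutions near the Boundary

We look for a solution $\Phi=\hat\Phi+u$. Using $\hat\Phi$ as the reference configuration, we define the gauge functions
$$
W^M=g^{NP}\big(\Gamma^M_{NP}-\hat\Gamma^M_{NP}\big),\qquad G=\hat D^\dagger(A-\hat A),
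$$
and we replace (2.2) by
$$
R_{MN}-\mathcal T_{MN}-\nabla_{(M}W_{N)}=0,\qquad E_X=0,\qquad E_A+DG=0,\qquad E_B+\tfrac12dd^\dagger E_B=0. \tag{4.1}
$$
The last equation is of second order because of (2.3). At $u=0$ the left-hand sides are $O(r^3)$.

About an Einstein metric with $X=1$ and $A=B=0$, the linearization of (4.1) is diagonal:
$$
\tfrac12(\Delta_L+10)\ \text{ on } g,\qquad \Delta-6\ \text{ on } X,\qquad \Delta\ \text{ on } A,\qquad \Delta+2\ \text{ on } B. \tag{4.2}
$$
Here $\Delta_L$ is the Lichnerowicz Laplacian.

A solution of (4.1) solves (2.2) provided that three quantities vanish, namely $C=d^\dagger E_B$, $G$ and $W$. They obey the linear equations
$$
(\Delta+2)C=0,\qquad D^\dagger DG=0,\qquad \nabla^\dagger\nabla W_M-R_M{}^NW_N=0. \tag{4.3}
$$
The first two follow by taking divergences of (4.1) and using (2.3) and $d^\dagger C=0$. Once $C=G=0$, all the matter equations hold, so the stress tensor is conserved. The third equation is then the contracted Bianchi identity.

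We now solve (4.1) by a power series. At leading order in $r$, the operator $\nabla^\dagger\nabla$ acts on a component proportional to $r^s$ as $-s(s-5)+c_6-c_5$. Here $c_6$ and $c_5$ are the SO(6) and SO(5) Casimirs of the component, equal to $5$ and $4$ on vectors. At the same order $\Delta=\nabla^\dagger\nabla-p(6-p)$ on $p$-forms, while $\Delta_L+10$ equals $\nabla^\dagger\nabla-2$ on traceless tensors and $\nabla^\dagger\nabla+10$ on traces. Each operator in (4.2) therefore acts as a multiple of $c-s(s-5)$, with the following values.

| component | $c$ | roots $s$ | powers of $r$ in an even field |
|---|---|---|---|
| $X$ | $-6$ | $2,\ 3$ | even |
| $A_\mu,\ B_{\mu\nu}$ | $-4$ | $1,\ 4$ | odd |
| $A_0$, traceless $g_{\mu\nu}$ | $0$ | $0,\ 5$ | even |
| $g_{0\mu}$ | $6$ | $-1,\ 6$ | odd |
| $B_{0\mu}$ | $-2$ | irrational | even |
| $g_{00},\ g_{\mu\mu}$ | $10$ | irrational | even |

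The last column refers to a discrete symmetry. The reflection $r\to-r$ sends $(E^0,E^\mu)$ to $(E^0,-E^\mu)$ and reverses the orientation. Combined with $B\to-B$, it preserves (4.1) and $\hat\Phi$. We call a field *even* if it is invariant under this combined operation. The table shows that no root $s\ge3$ occurs among the powers of an even field.

In boundary coordinates $y$, the system (4.1) takes the form
$$
I(r\partial_r)\,u=N\big(r,y,\{(r\partial_r)^j(r\partial_y)^lu\}_{j+l\le2}\big), \tag{4.4}
$$
where $I(s)$ is the diagonal matrix just computed. The part of $N$ independent of $u$ is $O(r^3)$. Every other term of its Taylor series contains a factor $r$, contains a derivative $r\partial_y$, or is at least quadratic in $u$. Hence (4.4) has a unique even formal solution $u=\sum_{n\ge3}u_n(y)r^n$. On the components allowed at order $n$ we have $|I(n)^{-1}|\le c'/n^2$ for a constant $c'$.

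Suppose now that $\mathfrak w$ is real analytic. We prove convergence with Nagumo's norms. On a small complex polydisc, let $\varrho(y)\le1$ be the distance to the edge, and put $\|v\|_n=\sup\varrho^n|v|$. Then
$$
\|vv'\|_{n+m}\le\|v\|_n\|v'\|_m,\qquad \|\partial_yv\|_{n+1}\le e\,(n+1)\|v\|_n ,
$$
the second inequality by Cauchy's estimate.

Put $z(r)=\sum n^2\|u_n\|_nr^n$. Each argument $(r\partial_r)^j(r\partial_y)^lu$ of $N$ is majorized, coefficient by coefficient in these norms, by a constant times $r^lz$. By (4.4), $z$ is then majorized by $P(r,z)$, where $P$ is a convergent series with nonnegative coefficients and $P(0,0)=\partial_zP(0,0)=0$. By induction on $n$, $z$ is majorized by the analytic solution of $z=P(r,z)$ which vanishes at $r=0$. So $u$ converges. The local solutions agree on overlaps by uniqueness, and they define a solution of (4.1) on a collar.

Next we remove the gauge fixing terms. The quantities $C$, $G$ and $W$ are power series of order $r^3$, and the leading exponent of each must be a root of its equation in (4.3).

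- For $C$ we have $c=-2$ or $c=2$, so the roots are irrational.
- For $G$ the roots are $0$ and $5$, but $G$ contains only even powers.
- For $W_\mu$ the roots are $-1$ and $6$, but $W_\mu$ contains only odd powers. For $W_0$ we have $c=10$.

Thus $C$, $G$ and $W$ vanish in turn, and $\Phi$ solves (2.2).

It remains to extend a Killing spinor $(\zeta,\eta)$ of $\mathfrak w$. The connection used for Lemma 1 is now analytic at $r=0$. Let $\epsilon$ be the parallel transport of $(\zeta,\eta)$ along $\partial_r$, and put $(\Psi,\lambda)=\mathcal Q\epsilon$. These fields are $r^{1/2}$ times convergent power series in $r$, and they solve (2.5) by (2.6). By (3.5) they are $O(r^{3/2})$, and $\lambda$ has no term of order $r^{3/2}$. Also $\Psi(\partial_r)=0$, so that $\Psi_0$ is smaller than $\Psi_\mu$ by a factor $r^3$.

The reflection acts on spinors through $\gamma_0$, which reverses the signs of $\gamma_\mu$ and $\omega$. Therefore (2.4) is invariant. In $\mathcal D_0$ and $\mathcal A$, the even powers of $r$ preserve $S_\pm$ and the odd powers exchange them. In $\mathcal D_\mu$ the opposite holds.

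It follows that the transported $\zeta$ and $\eta$ are even functions of $r$. The $S_+$ part of $\Psi_\mu$ then contains only the exponents $\frac32,\frac72,\frac{11}2,\dots$, and the $S_+$ part of $\lambda$ contains only $\frac52,\frac92,\dots$. So none of the four leading terms allowed by (3.7) can occur. Applying (3.7) to the lowest power of $r$ in the pair $(\Psi,\lambda)$, we conclude that $\mathcal Q\epsilon=0$.

**Theorem 1.** *Every real analytic background $\mathfrak w$ is the boundary value of a real analytic solution of (2.2) on a collar $(0,r_0)\times Y$. For this solution, the restriction map of Lemma 1 is a bijection onto the Killing spinors of $\mathfrak w$.*

No smallness condition is involved. For a background which is merely smooth, the same argument gives the solution and its Killing spinors to all orders in $r$.

## 5. Solutions in the Whole Bulk

Let $\mathcal M$ be the interior of a compact connected spin six-manifold with boundary $Y$. Let $g_0$ be a smoothly conformally compact Einstein metric on $\mathcal M$ with $R_{MN}=-5g_{MN}$, written in Fefferman–Graham form near $Y$. Together with $X=1$ and $A=B=0$ it defines a solution $\Phi_0$, with boundary value $\mathfrak w_0=(h_0,0,0,0)$. We assume:

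**(N)** The operators $\Delta_L+10$ on symmetric tensors, $\Delta-6$ on functions and $\Delta$ on one-forms have no $L^2$ kernel.

Hyperbolic space satisfies (N). The first condition holds for nonpositive curvature [14], the scalar spectrum is $[25/4,\infty)$, and there are no $L^2$ harmonic one-forms [18].

We use Theorem C of [14] in the following form. Consider a formally self-adjoint elliptic geometric operator of second order, which satisfies $\|v\|_{L^2}\le c\,\|Pv\|_{L^2}$ for $v$ supported outside a compact set. Let $R$ be the smallest distance from $5/2$ of the real parts of its roots $s$. If $|\delta-5/2|<R$, then $P:C^{n+2,\alpha}_\delta\to C^{n,\alpha}_\delta$ is Fredholm of index zero, and its kernel is the $L^2$ kernel.

The operators (4.2) satisfy the estimate by Propositions D, E and F of [14]. By the table, their values of $R$ are $\frac52,\frac12,\frac32,\frac32$. The operator $\Delta+2$ is positive. Hence, under (N), all four are isomorphisms $\mathcal C^2\to\mathcal C^0$.

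For $\mathfrak w$ close to $\mathfrak w_0$ in $C^{10}(Y)$, we define a global reference configuration
$$
\Phi_{\mathfrak w}=\Phi_0+\kappa(r)\big(\hat\Phi(\mathfrak w)-\hat\Phi(\mathfrak w_0)\big),
$$
where the cutoff $\kappa$ equals $1$ near $Y$. This differs from $\hat\Phi(\mathfrak w)$ by $O(r^3)$, so it solves (2.2) up to $O(r^3)$. Let $\mathcal E(\mathfrak w,u)$ be the left-hand side of (4.1) at $\Phi_{\mathfrak w}+u$, with $\Phi_{\mathfrak w}$ as the reference.

By Taylor's formula, $\mathcal E(\mathfrak w,0)$ is $r^3$ times a smooth function of the position and of at most four derivatives of $\mathfrak w$. The difference $\mathcal E(\mathfrak w,u)-\mathcal E(\mathfrak w,0)$ is linear in $u$ and its first two derivatives, with coefficients which are smooth functions of bounded quantities. So $\mathcal E$ is a smooth map from a neighbourhood of $(\mathfrak w_0,0)$ in $C^{10}\times\mathcal C^2$ to $\mathcal C^0$.

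This map vanishes at $(\mathfrak w_0,0)$, and its derivative in $u$ there is (4.2). The implicit function theorem gives a unique small solution $u(\mathfrak w)$, depending smoothly on $\mathfrak w$. The system is quasilinear and elliptic, so $u$ is smooth in $\mathcal M$ when $\mathfrak w$ is smooth.

The quantities $C$, $G$ and $W$ belong to $\mathcal C^1$. Since $11/4>5/2$, they and their first derivatives are square integrable, and we may integrate (4.3) by parts. The first equation gives $C=0$. The second gives $DG=0$, and then $G=0$ because $G$ decays. The third gives $W=0$, because the Ricci tensor is negative for $\mathfrak w$ near $\mathfrak w_0$. Hence $\Phi_{\mathfrak w}+u$ solves (2.2).

For uniqueness, we show that any solution $\Phi_{\mathfrak w}+u'$ with $u'$ small in $\mathcal C^2$ can be brought to the gauge $W=G=0$. Consider the maps $\exp v$ from $\mathcal M$ with its given metric to $\mathcal M$ with the reference metric, where $v\in\mathcal C^3$ is a vector field. The tension field of such a map lies in $\mathcal C^1$ and vanishes at $u'=v=0$. Its derivative in $v$ at the vacuum is $-(\nabla^\dagger\nabla+5)$, which is invertible by the theorem quoted above.

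So one small $v$ gives a harmonic diffeomorphism. Pushing the fields forward by it achieves $W=0$ and keeps $u'$ small in $\mathcal C^2$. In the same way, a gauge transformation $e^\Lambda$ with $\Lambda\in\mathcal C^3$ achieves $G=0$, the relevant operator being $\Delta$ on functions. The transformed fields solve (4.1), and so they coincide with the solution already found.

**Theorem 2.** *Assume (N). Every smooth background $\mathfrak w$ sufficiently close to $\mathfrak w_0$ in $C^{10}$ is the boundary value of a smooth solution of (2.2) on all of $\mathcal M$. The difference between this solution and $\Phi_{\mathfrak w}$ depends smoothly on $\mathfrak w$ in $\mathcal C^2$ and vanishes at $\mathfrak w_0$. Among solutions in a fixed small $\mathcal C^2$ neighbourhood of $\Phi_{\mathfrak w}$, it is unique up to diffeomorphisms and SU(2) gauge transformations which tend to the identity at $Y$.*

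## 6. Fermions and Supersymmetry in the Whole Bulk

In this section $\Phi$ is any smooth solution on $\mathcal M$ which has a boundary value $\mathfrak w$. It need not be close to an Einstein metric. We assume only that
$$
|X-1|+|dX|+|B|+|H|+|F|\le c_0\quad\text{on }\mathcal M, \tag{6.1}
$$
where $c_0$ is a universal constant fixed below. The solutions of Theorem 2 satisfy (6.1) when $\mathfrak w$ is close enough to $\mathfrak w_0$.

Extend $r$ to a positive function on $\mathcal M$. Let $L^2_s$ be the space with norm $\|r^{5/2-s}v\|_{L^2}$, and let $H^1_s$ be the corresponding Sobolev space. Thus $L^2=L^2_{5/2}$, and a field of exact order $r^t$ lies in $L^2_s$ if and only if $t>s$.

Let $\Pi$ be the orthogonal projection onto vector-spinors with $\gamma^M\Psi_M=0$. Let $T$ denote either $\mathsf D$ on spinors or $\Pi\mathsf D$ on such vector-spinors. Both operators are elliptic and formally skew-adjoint, and their symbols have norm at most $1$ on unit covectors.

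Since $g$ is complete, $T$ is essentially skew-adjoint [19]. Hence $\|(T-m)^{-1}\|\le1/m$ on $L^2$ for $m>0$. Conjugation by $r^{s-5/2}$ adds to $T$ a matrix of norm at most $|s-\frac52|\,|d\log r|$. The extension of $r$ can be chosen so that $\sup|d\log r|$ is as close to $1$ as we like. A Neumann series and the interior elliptic estimate then show that
$$
T-m:\ H^1_s\to L^2_s\quad\text{is an isomorphism for }\ |s-\tfrac52|<m. \tag{6.2}
$$

Three operators will appear. The first is $P_1=\gamma^M\mathcal D_M$. The second, $P_2$, is obtained by putting $\mathcal R^M=\gamma^M\sigma$ and $\mathcal S=0$ in the second identity of (2.6), for a spinor $\sigma$. Both have the form $\mathsf D-3+V$.

The third is $P_3(\Psi,\lambda)=(\Pi\mathcal R,\mathcal S)$, acting on fields with $\gamma^M\Psi_M=0$. For such fields
$$
\gamma^{MNP}D_N\Psi_P+2\gamma^{MN}\Psi_N=\mathsf D\Psi^M-2\Psi^M-\gamma^MD^N\Psi_N ,
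$$
and so
$$
P_3=\begin{pmatrix}\Pi\mathsf D-2&0\\0&\mathsf D-1\end{pmatrix}+V .
$$
We choose $c_0$ so that (6.1) implies $|V|\le\frac12$ in each of the three operators.

Consider $P_3$ as a map from $H^1_{5/4}\oplus H^1_{7/4}$ to $L^2_{5/4}\oplus L^2_{7/4}$. Its diagonal part is an isomorphism by (6.2). The term $V=O(r)$ maps the domain into $H^1_{9/4}$, which embeds compactly into the target. So $P_3$ is Fredholm of index zero.

Let $v$ be in its kernel. Then $Vv\in L^2_{9/4}$, and (6.2) gives $v\in H^1_{9/4}$. Repeating this step gives $v\in H^1_{13/4}$, so $v$ and its derivative are square integrable. The derivative terms are skew-adjoint, and therefore
$$
0=\operatorname{Re}\langle v,P_3v\rangle\le-\|v\|^2+\tfrac12\|v\|^2 .
$$
Hence $v=0$. The same argument applies to $P_1$ and $P_2$.

**Lemma 2.** *Under (6.1), $P_1$ and $P_2$ are isomorphisms $H^1_{5/4}\to L^2_{5/4}$, and $P_3$ is an isomorphism $H^1_{5/4}\oplus H^1_{7/4}\to L^2_{5/4}\oplus L^2_{7/4}$.*

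We can now treat the fermions. Let $\psi_\mu$ and $\chi$ be arbitrary smooth CSG fermions on $Y$, with values in $S_-$. Put
$$
\hat\Psi_0=0,\qquad \hat\Psi_\mu=r^{1/2}\psi_\mu,\qquad \hat\lambda=r^{3/2}\chi,
$$
and cut these fields and $\hat\epsilon$ off away from $Y$.

We say that smooth fields $(\Psi,\lambda)$ have boundary value $(\psi,\chi)$ if $\Psi-\hat\Psi\in L^2_{5/4}$ and $\lambda-\hat\lambda\in L^2_{7/4}$. We say that a smooth parameter $\epsilon$ has boundary value $(\zeta,\eta)$ if $\epsilon-\hat\epsilon\in H^1_{5/4}$. These boundary values are unambiguous. By (3.5), if $\epsilon$ has boundary value $(\zeta,\eta)$, then $\mathcal Q\epsilon$ has boundary value $(\delta\psi,\delta\chi)$.

First we construct a solution with a given boundary value. By (3.7), $\mathcal R(\hat\Psi,\hat\lambda)=O(r^{3/2})$. In $\mathcal S$, the term $\gamma^M\mathcal A\hat\Psi_M$ might contribute at the resonant order $r^{3/2}$. It does not, because the leading term of $\mathcal A$ in (3.3) annihilates $S_-$. Hence $\mathcal S(\hat\Psi,\hat\lambda)=O(r^{5/2})$.

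By Lemma 2 we can therefore add a correction in $H^1_{5/4}\oplus H^1_{7/4}$ so that $\Pi\mathcal R=\mathcal S=0$. The correction is smooth by elliptic regularity. What remains of the gravitino equation is $\mathcal R^M=\gamma^M\sigma$ with $\sigma\in L^2_{5/4}$. Now (2.6) gives $P_2\sigma=0$, so $\sigma\in H^1_{5/4}$ by the elliptic estimate, and $\sigma=0$ by Lemma 2. All the equations (2.5) hold.

Next let $(\Psi,\lambda)$ be a solution with zero boundary value. Solve $P_1\epsilon'=\gamma^M\Psi_M$ with $\epsilon'\in H^1_{5/4}$. Then $(\Psi,\lambda)-\mathcal Q\epsilon'$ is again a solution with zero boundary value, and its gravitino is $\gamma$-traceless. It lies in the kernel of $P_3$, so $(\Psi,\lambda)=\mathcal Q\epsilon'$.

Finally let $(\zeta,\eta)$ be a Killing spinor of $\mathfrak w$. Then $\mathcal Q\hat\epsilon$ solves (2.5) by (2.6), and its boundary value is zero by (3.5). By the previous paragraph it equals $\mathcal Q\epsilon'$ for some $\epsilon'\in H^1_{5/4}$. Thus $\hat\epsilon-\epsilon'$ is a bulk Killing spinor which restricts to $(\zeta,\eta)$. Together with Lemma 1, this proves our main result.

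**Theorem 3.** *Let $\Phi$ be a smooth solution on $\mathcal M$ with boundary value $\mathfrak w$, satisfying (6.1). Then the following hold.*

1. *Every smooth pair $(\psi,\chi)$ is the boundary value of a solution of the fermionic equations (2.5). This solution is unique up to supertransformations whose parameter has zero boundary value.*
2. *Consequently, the solutions of (2.5) which have boundary values, modulo supertransformations whose parameters have boundary values, correspond one to one to the CSG fermions modulo (3.6).*
3. *The restriction map is a bijection from the Killing spinors of $\Phi$ to the Killing spinors of $\mathfrak w$.*

In particular, every supersymmetric background near the round sphere has a smooth filling of the ball with the same number of supersymmetries.

## 7. Duals of Squashed Five-Spheres

General supersymmetric backgrounds are described in [6]. Here we exhibit a family for which (3.6) can be checked in a few lines.

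Let $h$ be a Sasakian metric on $S^5$ with Reeb vector $\xi$. Its metric cone is Kähler, and so it carries a parallel spin$^c$ spinor. This restricts to a unit spinor on $S^5$ with [20]
$$
\big(\nabla_\mu+\tfrac i2a_\mu\big)\zeta=\pm\tfrac i2\tau_\mu\zeta,\qquad \zeta^\dagger\tau^\mu\zeta=\pm\xi^\mu .
$$
Here $da$ is, up to sign, the Ricci form of the cone. We choose $a$ to be co-closed, so that it is small when the structure is close to the round one. We embed $a$ along $\sigma_3$ and take $\zeta$ as the upper component of a doublet.

With $b=0$ and $\eta=\pm\frac i2\zeta$ we have $\delta\psi=0$. The Lichnerowicz formula $(\tau^\mu D_\mu)^2=D^\mu D_\mu-\frac14R+\frac i2\tau(f)$ gives
$$
-\tfrac{25}4\zeta=\Big[-\tfrac54-\tfrac14R+\tfrac i2\tau(f)\Big]\zeta .
$$
Hence $\delta\chi=0$ as well, provided we choose
$$
\mathfrak w=\Big(h,\ a,\ 0,\ \frac{R-20}{24}\Big). \tag{7.1}
$$

Let $\vartheta_0$ be the standard contact form on $S^5\subset\mathbb C^3$, and let $\phi_i=\arg z_i$. For positive weights $w_i$, the contact form $\vartheta_0/\sum_iw_i|z_i|^2$ defines a Sasakian structure with
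$$
\xi=w_1\partial_{\phi_1}+w_2\partial_{\phi_2}+w_3\partial_{\phi_3}. \tag{7.2}
$$
Its transverse Kähler metric can be deformed further by an arbitrary small $\xi$-invariant potential [21]. For $w_i$ close to $1$ and a small potential, Theorems 2 and 3 apply to (7.1).

The construction of Section 5 is equivariant, and its solution is unique. So the bulk gauge field stays along $\sigma_3$. If the potential is U(1)$^3$ invariant, the whole solution is U(1)$^3$ invariant.

In that case we can identify the supersymmetric Killing vector $K^M=\epsilon^\dagger\gamma^M\omega\epsilon$ of [7]. By Lemma 1 its tangential part is $\pm\xi+O(r)$, and its normal part is $2\operatorname{Re}\zeta^\dagger\eta+O(r)=O(r)$. Thus $K\mp\xi$, with $\xi$ extended as a rotation of the ball, is a Killing vector whose norm tends to zero at infinity. The Ricci tensor is negative, so it vanishes by Bochner's formula and the maximum principle.

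**Corollary.** *For every Sasakian structure on $S^5$ sufficiently close to the round one, the background (7.1) is the boundary value of a smooth supersymmetric solution on the six-ball. In particular, for all $(w_1,w_2,w_3)$ near $(1,1,1)$ there is an infinite dimensional family of smooth U(1)$^3$ invariant supersymmetric solutions whose supersymmetric Killing vector is (7.2).*

For solutions of exactly this type, the renormalized action was conjectured in [5] to be
$$
I=\frac{(w_1+w_2+w_3)^3}{27\,w_1w_2w_3}\,I_{\rm round},
$$
and this value was obtained from the fixed point formula in [8, 9]. We quote that formula, including the cancellation of boundary terms on which it rests, and we have not rederived it. The corollary supplies the solutions whose existence it assumes, for an open set of weights. The explicit examples of [5, 7, 10] have two equal weights.

## 8. Summary and Discussions

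We have shown that the passage from the F(4) supergravity to $D=5$ CSG can be reversed. Near the boundary, the bulk equations impose no condition on an analytic configuration of the Weyl multiplet. The CSG Killing spinor equations, known to be necessary for bulk supersymmetry, are also sufficient there. Near the round sphere the correspondence is global. Each background has a locally unique smooth filling, and the fermions, their local supersymmetry and the Killing spinors all match.

The results have two limitations. First, the fermions enter only to first order, so their back-reaction and the four-fermion terms are not included. Second, Theorem 2 gives an open neighbourhood of the round sphere, but we have no estimate of its size. The sufficiency statement on the whole ball is therefore proved only for moderate squashing.

The second limitation suggests a concrete problem. Theorem 3 makes no assumption on the size of the deformation of the metric, and its proof uses (6.1) only to exclude normalizable zero modes of $P_1$, $P_2$ and $P_3$. Along a family of smooth fillings of supersymmetric backgrounds, supersymmetry can therefore fail only where such a zero mode is present. It would be interesting to know whether this happens for large Sasakian deformations of the sphere. It would also be useful to include vector multiplets, which would cover mass deformations of the dual theories.
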